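\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\def\H{\mathbb{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\title[Rank moments and Heegner cycles]{Rank moments at CM points and generalized Heegner cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

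\begin{abstract}
Bringmann, Garvan, and Mahlburg showed that the generating functions for the moments of Dyson's rank, and hence for Andrews' marked Durfee symbols, are quasimock theta functions of arbitrarily high weight.

We determine the arithmetic meaning of their values at CM points. The values of the completed moments span exactly the complex Abel--Jacobi periods of the generalized Heegner cycles attached to CM forms. The factorization formula behind this also gives unconditional proofs, in all weights and levels, of two predictions of the Beilinson--Bloch conjectures. First, the periods that belong to one self-dual Hecke character lie on a single line, whichever modular form they come from. This is an analog of the theorem of Gross, Kohnen, and Zagier. Second, such a period is torsion whenever a complementary central $L$-value vanishes.
\end{abstract}
\maketitle

\section{Introduction and Statement of results}

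The arithmetic of a modular form can be seen both in its Fourier coefficients and in its values at CM points. For theta functions the values are especially interesting. Rodriguez Villegas and Zagier \cite{RZ} (see also \cite{Ya}) found that the CM values of their non-holomorphic derivatives give square roots of central values of Hecke $L$-functions, with higher derivatives corresponding to Hecke characters of higher weight.

The derivatives of mock theta functions arise in combinatorics. Building on work of Zwegers \cite{Zw} and of Bringmann and Ono \cite{BO}, Bringmann, Garvan, and Mahlburg \cite{BGM} expressed the generating functions for rank moments through such derivatives. They called the resulting objects \emph{quasimock theta functions}, and they proved congruences for their coefficients. Here we study the CM values of these functions. We find that they are periods of algebraic cycles, and that they belong to the Hecke characters of root number $-1$. We then apply this connection to the cycles themselves.

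To describe the functions, let $e(x):=e^{2\pi ix}$, $\tau\in\H$, $v:=\im\tau$, and $q:=e(\tau)$. The \emph{rank} of a partition is its largest part minus its number of parts. If $N(m,n)$ counts the partitions of $n$ with rank $m$, then
\begin{equation}\label{rankgen}
R(\zeta;q):=\sum_{m,n}N(m,n)\zeta^mq^n
=\frac{1-\zeta}{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-\zeta q^n}.
\end{equation}
Expanding around $\zeta=1$ gives the rank moments of Atkin and Garvan \cite{AG}. The coefficient of $(\zeta+\zeta^{-1}-2)^k$ is the generating function $R_{k+1}(q)$ for Andrews' $(k+1)$-marked Durfee symbols \cite{An}. We also expand around other roots of unity. For $\xi\in\Q$ put
\begin{equation}\label{Rhat}
\widehat R_\xi(y;\tau):=e^{-\frac{3\pi y^2}{2v}}
\left(\frac{\pi q^{-\frac1{24}}R(e(\xi+y);q)}{\sin\pi(\xi+y)}+\mathcal N_\xi(y;\tau)\right),
\end{equation}
where the non-holomorphic term is
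\[
\mathcal N_\xi(y;\tau):=\sqrt\pi\sum_{d\in\Z}\leg{12}{d}e\left(\frac{d\xi}2\right)q^{-\frac{d^2}{24}}
\int_0^{\frac{3\pi}{2v}}\left(y+\frac{\pi id}{2b}\right)e^{by^2-\frac{\pi^2d^2}{4b}}\frac{db}{\sqrt b}.
\]
For $j\ge0$ the \emph{completed rank moment} $r_j(\xi;\tau)$ is the coefficient of $y^j$ in \eqref{Rhat} (compare \cite{BMR}). It has weight $j+\frac12$. For instance, $r_0(\frac12;\tau)$ is a completion of Ramanujan's mock theta function $f(q)$. The function $r_{2k-1}(0;\tau)$ is a completion of $R_{k+1}(q)$, up to a constant and moments of lower order.

We next introduce the periods. Fix an imaginary quadratic field $K=\Q(\delta)$, where $\delta=i\sqrt D$. Fix also $\Omega\in\C^\times$ such that the lattice $\Omega\mathcal O_K$ has algebraic invariants $g_2,g_3$. Throughout, $E$ is a field with $K\subset E\subset\Qb$. For $k\ge2$ let $S_k$ be the span of the $\GL_2^+(\Q)$-translates of all weight $k$ newforms with complex multiplication by $K$. The \emph{cuspidal periods} of $f\in S_k$ are the numbers
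\[
\int_\alpha^{i\infty}f(z)z^n\,dz\qquad(\alpha\in\Q,\ 0\le n\le k-2).
\]
We let $S_k(E)$ be the set of $f\in S_k$ whose cuspidal periods lie in $E$. This set spans $S_k$ (see Section \ref{PeriodSection}). For $j,s\ge0$ and $f\in S_{j+s+2}$, define
\begin{equation}\label{Idef}
I_{j,s}(f):=\frac1{j!\,s!\,(2\delta)^{j+s+1}}\int_\delta^{i\infty}f(z)(z-\delta)^j(z+\delta)^s\,dz.
\end{equation}
Every point of $K\cap\H$ is a translate of $\delta$, so nothing is lost by fixing the endpoint.

These integrals have a geometric meaning. Bertolini, Darmon, and Prasanna \cite{BDP1} attached to CM points \emph{generalized Heegner cycles}, which lie on the product of a Kuga--Sato variety with a power of a CM elliptic curve. By \cite[Theorem 1]{BDLP}, the complex Abel--Jacobi images of these cycles are given by the integrals \eqref{Idef}, taken modulo cuspidal periods. Thus for $f\in S_{j+s+2}(E)$, the class of $I_{j,s}(f)$ in $\C/E$ is a coordinate of an Abel--Jacobi image modulo torsion, with coefficients in $E$. We collect these periods in the $E$-vector space
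\[
\mathcal A_{j,s}(E):=E+I_{j,s}\big(S_{j+s+2}(E)\big)\subset\C.
\]
Different values of $s$ involve forms of different weights and varieties of different dimensions. Our first result says that they all give the same periods, and that Dyson's rank accounts for every one of them.

\begin{theorem}\label{SpanTheorem}
Suppose that $j,s\ge0$.
\begin{enumerate}
\item We have $\mathcal A_{j,s}(E)=\mathcal A_{j,0}(E)$.
\item The space $\mathcal A_{j,s}(\Qb)$ is the $\Qb$-span of $1$ and the numbers
\[
\Omega^{-j-1}\eta(\tau)\,r_j(\xi;\tau)\qquad(\tau\in K\cap\H,\ \xi\in\Q).
\]
\end{enumerate}
\end{theorem}

We illustrate this with the $2$-marked Durfee symbols. Let $\mathcal M$ be the weight $\frac32$ weak Maass form that Bringmann \cite{Br} attached to $R_2(q)$, normalized as in \cite[Section 3]{BGM}. For $\tau\in K\cap\H$ set
\[
f_k(z):=\sum_{\lambda=m+n\tau\in\Z+\Z\tau}(-1)^{m+n+mn}\left(\frac{3\pi\bar\lambda}v\right)^{k-1}e\left(\frac{3|\lambda|^2z}{4v\sqrt D}\right)\in S_k.
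\]
Let $\wp$ and $\vartheta$ be the Weierstrass function and the reduced sigma function of $\Z+\Z\tau$ (see Section \ref{ThetaSection}). Then
\begin{equation}\label{example}
\frac1{y^2}+\sum_{s\ge0}I_{1,s}(f_{s+3})\,y^s
=-\frac12\,\vartheta(y)^3\wp'(y)\left(\wp(y)+4\pi^2\eta(\tau)\,\mathcal M\left(\frac\tau{24}\right)\right).
\end{equation}
So one value of $\mathcal M$ determines Abel--Jacobi periods in infinitely many weights.

We now decompose the periods by Hecke characters. Write $K_f:=K\otimes\A_f$. All Hecke characters of $K$ are unitary. Such a character has \emph{type $n$} if its infinite component is $(a/|a|)^n$. It is \emph{self-dual} if its restriction to $\A_\Q^\times$ is the quadratic character $\omega_K$ of $K$. Let $\psi$ and $\chi$ have types $-(j+s+1)$ and $s-j$, and put
\[
\nu:=\chi\psi,\qquad\mu:=\chi\psi^c,
\]
where $\psi^c(a):=\psi(\bar a)$. These characters have types $-(2j+1)$ and $2s+1$, and we assume that they are self-dual. The character $\psi$ gives a cuspidal representation $\pi(\psi)$ of weight $k=j+s+2$. The Rankin--Selberg $L$-function of $\pi(\psi)$ and $\chi$ is the product of the $L$-functions of $\nu$ and $\mu$.

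We view a holomorphic vector $f\in\pi(\psi)$ as a function on $\H\times\GL_2(\A_f)$ with
\begin{equation}\label{adelic}
f(\gamma z,\gamma g)=(\det\gamma)^{-\frac k2}(cz+d)^kf(z,g)
\qquad\text{for }\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\GL_2^+(\Q).
\end{equation}
Embed $K$ in $M_2(\Q)$ by $\iota(\alpha+\beta\delta):=\left(\begin{smallmatrix}\alpha&-D\beta\\\beta&\alpha\end{smallmatrix}\right)$, so that $\iota(K^\times)$ fixes $\delta$. A \emph{Heegner sum} for $(\psi,\chi)$ is a form
\[
F(z)=\sum_t\chi(t)f(z,\iota(t))\in S_k.
\]
Here $f$ is any holomorphic vector in $\pi(\psi)$, and $t$ runs over representatives of $K^\times\backslash K_f^\times/C$ for a compact open subgroup $C\subset\ker\chi$ such that $\iota(C)$ fixes $f$. The number $I(F):=I_{j,s}(F)$ is the Abel--Jacobi period of the $\chi$-component of a generalized Heegner cycle. No condition is imposed on the level or on the conductors.

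\begin{theorem}\label{LineTheorem}
Let $F_1$ and $F_2$ be Heegner sums for $(\psi_1,\chi_1)$ and $(\psi_2,\chi_2)$, possibly of different weights, whose cuspidal periods lie in $E$. If $\chi_1\psi_1=\chi_2\psi_2$, then $I(F_1)$ and $I(F_2)$ are $E$-linearly dependent in $\C/E$.
\end{theorem}

Thus each self-dual character $\nu$ contributes at most one period. The second character $\mu$ enters as follows.

\begin{theorem}\label{TorsionTheorem}
Let $F$ be a Heegner sum for $(\psi,\chi)$ whose cuspidal periods lie in $E$. If $L(\mu,\frac12)=0$, or if $\nu$ has root number $+1$, then $I(F)\in E$.
\end{theorem}

For example, the first case applies when $s=0$ and $\mu$ belongs to the rank two curve $Y^2=X^3-34^2X$. Here $j$ and $\nu$ are arbitrary.

Theorems \ref{LineTheorem} and \ref{TorsionTheorem} are predicted by the Beilinson--Bloch conjectures together with height formulas of Gross--Zagier type, such as that of Lilienfeldt and Shnidman \cite{LS}. The height formulas do not prove them, because the height pairing is not known to be non-degenerate in codimension greater than one. In the theorem of Gross, Kohnen, and Zagier \cite{GKZ} and in its higher weight versions (see \cite{Du} for recent work), the form is fixed and the CM field varies. In Theorem \ref{LineTheorem} the field is fixed, while the form and its weight vary.

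The closest earlier work is \cite{BDP2}. It treats $j=0$, where the periods lie on an elliptic curve, by $p$-adic methods and by numerical computation over $\C$. Our main interest is $j\ge1$, where the relevant Hodge structure has type $(2j+1,0)+(0,2j+1)$.

\begin{remark}
Our results concern Abel--Jacobi images and not Chow groups. We also do not prove that the line attached to a character $\nu$ of root number $-1$ is nonzero exactly when $L'(\nu,\frac12)\ne0$, although this is expected.
\end{remark}

The proofs rest on one formula. For fixed $j$, the numbers $I_{j,s}$ of a binary theta series are the Laurent coefficients of a meromorphic theta function. Its poles determine this function up to a holomorphic theta function. Hence the failure of $I_{j,s}$ to commute with automorphisms of $\C$ is a Taylor coefficient of a holomorphic theta function times a factor that does not depend on $s$. This is an arithmetic form of the decomposition of meromorphic Jacobi forms in \cite{Zw,DMZ}, where the second factor is a mock theta function.

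In Section \ref{RankSection} we write the completed rank function as a lattice sum. Sections \ref{ThetaSection} and \ref{PeriodSection} describe how $\Aut(\C/K)$ acts on theta functions and on CM forms. The factorization formula is proved in Section \ref{FactorSection}. We deduce Theorem \ref{SpanTheorem} in Section \ref{SpanSection}, and Theorems \ref{LineTheorem} and \ref{TorsionTheorem} in Section \ref{LineSection}.

\section{The completed rank function as a lattice sum}\label{RankSection}

Eguchi and Sugawara \cite{ES} wrote completed Appell--Lerch sums as Eisenstein series with a Gaussian factor. We need the following formula of that kind, and we give a direct proof.

\begin{prop}\label{LatticeProp}
With $x:=\xi+m+n\tau$, we have
\begin{equation}\label{lattice}
\eta(\tau)\widehat R_\xi(y;\tau)=\sum_{m,n\in\Z}(-1)^{m+n+mn}\,e\left(-\frac{3n\xi}2\right)\frac{e^{-\frac{3\pi|x|^2}{2v}}}{x+y}.
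\end{equation}
Moreover,
\begin{equation}\label{etanorm}
\sum_{m,n\in\Z}(-1)^{m+n+mn}e^{-\frac{3\pi|m+n\tau|^2}{2v}}=2\sqrt{\frac{2v}3}\,|\eta(\tau)|^2\ne0.
\end{equation}
\end{prop}

\begin{proof}
By analytic continuation we may assume that $\im y\notin v\Z$. Put $b_0:=\frac{3\pi}{2v}$, and for $0<b\le b_0$ let
\[
\mathcal E_b:=\sum_{m,n}(-1)^{m+n}q^{\frac{3n^2}2}\frac{e^{b(y^2-x^2)}}{x+y},
\qquad
T_b(\xi):=\sum_{m,n}(-1)^{m+n}q^{\frac{3n^2}2}e^{-bx^2}.
\]
Both series converge, since $|q^{3n^2/2}e^{-bx^2}|\le e^{-3\pi vn^2/2-b(\operatorname{Re}x)^2}$. From $x^2=|x|^2+2invx$ we obtain
\begin{equation}\label{phase}
q^{\frac{3n^2}2}e^{-b_0x^2}=(-1)^{mn}e\left(-\frac{3n\xi}2\right)e^{-b_0|x|^2}.
\end{equation}
Thus the right side of \eqref{lattice} is $e^{-b_0y^2}\mathcal E_{b_0}$.

We first let $b\to0$. Group consecutive values of $m$ in pairs, and write each pair as the integral of a derivative. The terms that come from differentiating the Gaussian contribute $O(\sqrt b)$ in total, and dominated convergence applies to the others. The partial fraction expansion of $\pi/\sin\pi y$ and \eqref{rankgen} then give
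\[
\lim_{b\to0}\mathcal E_b=\sum_n\frac{\pi(-1)^nq^{\frac{3n^2}2}}{\sin\pi(y+\xi+n\tau)}
=\frac{\pi(q;q)_\infty R(e(\xi+y);q)}{\sin\pi(\xi+y)}.
\]

Next, termwise differentiation shows that
\[
\frac{d\mathcal E_b}{db}=e^{by^2}\left(yT_b(\xi)+\frac{T_b'(\xi)}{2b}\right).
\]
Poisson summation in $m$ yields
\[
T_b(\xi)=\sqrt{\frac\pi b}\sum_{d\text{ odd}}e\left(\frac{d\xi}2\right)e^{-\frac{\pi^2d^2}{4b}}q^{-\frac{d^2}{24}}\sum_n(-1)^nq^{\frac{(6n+d)^2}{24}}.
\]
The inner sum is $\leg{12}d\eta(\tau)$. This is the pentagonal number theorem if $3\nmid d$, and the terms cancel in pairs if $3\mid d$. Integrating from $0$ to $b_0$ proves \eqref{lattice}. The case $b=b_0$, $\xi=0$ of the last formula, combined with \eqref{phase}, is \eqref{etanorm}.
\end{proof}

\section{Theta functions and automorphisms of $\C$}\label{ThetaSection}

A \emph{polarized line} is a one-dimensional $K$-subspace $V\subset\C$ together with a number $\kappa>0$ such that $\langle x,x'\rangle:=\kappa\im(x\overline{x'})$ is rational on $V$. For $x\in V$ and a meromorphic function $g$ on $\C$, set
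\[
(U_xg)(y):=e^{\pi\kappa\left(y\bar x-\frac{|x|^2}2\right)}g(y-x).
\]
These operators satisfy
\begin{equation}\label{heis}
U_xU_{x'}=e\left(-\tfrac12\langle x,x'\rangle\right)U_{x+x'}.
\end{equation}
Let $\mathcal F(V)$ be the space of meromorphic functions that are fixed by the $U_\lambda$ for all $\lambda$ in some lattice of $V$. Let $\Theta=\Theta(V)$ be its subspace of entire functions.

Put $V_f:=V\otimes\A_f$, and extend $e$ to $\A_f$ through $\A_f/\widehat\Z=\Q/\Z$. On $\mathcal F(V)$ the operators $U_x$ extend by continuity to $x\in V_f$. A \emph{Heisenberg module} is a space with operators $U_x$ $(x\in V_f)$ that satisfy \eqref{heis}, in which every vector is fixed by an open subgroup. By the Stone--von Neumann theorem (see \cite[Chapter 2]{MVW}), there is a unique irreducible Heisenberg module. Its endomorphisms are scalars, and every Heisenberg module is a direct sum of copies of it.

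For a lattice $\Lambda$, let $\epsilon_\Lambda$ be the function that equals $1$ on $2\Lambda$, $-1$ on $\Lambda\setminus2\Lambda$, and $0$ elsewhere. Fix a lattice $\Lambda\subset V$ with $\kappa\area(\Lambda)=1$. Its \emph{reduced sigma function} $\vartheta=\vartheta_\Lambda$ is the Weierstrass sigma function multiplied by the unique factor $e^{cy^2}$ for which
\[
U_\lambda\vartheta=\epsilon_\Lambda(\lambda)\vartheta\qquad(\lambda\in\Lambda).
\]
If $g$ is entire and satisfies the same equations, then $g/\vartheta$ is elliptic with at most one simple pole, so it is constant. Hence $\Theta$ is the irreducible Heisenberg module.

In what follows a function is called \emph{elliptic} if it is meromorphic and periodic under $N\Lambda$ for some $N\ge1$. Then $\mathcal F(V)$ consists of the products of $\vartheta$ with elliptic functions.

For $\sigma\in\Aut(\C/K)$, let $g^\sigma$ be the series obtained by applying $\sigma$ to the Laurent coefficients of $g$ at $0$. The next result is a form of Shimura's reciprocity law for theta functions \cite{Sh} (see also \cite{BK}). We prove it in our normalization.

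\begin{prop}\label{Reciprocity}
For $\sigma\in\Aut(\C/K)$ there are a polarized line $(V^\sigma,\kappa^\sigma)$ and a $K$-linear topological isomorphism $x\mapsto x^\sigma$ from $V_f$ to $V^\sigma_f$ with the following properties.
\begin{enumerate}
\item The map $g\mapsto g^\sigma$ takes $\mathcal F(V)$ onto $\mathcal F(V^\sigma)$ and $\Theta(V)$ onto $\Theta(V^\sigma)$. The poles of $g$ lie in $V$ if and only if those of $g^\sigma$ lie in $V^\sigma$.
\item We have $(U_xg)^\sigma=U_{x^\sigma}g^\sigma$.
\item The lattice $\Lambda$ corresponds to a lattice $\Lambda^\sigma$ with $\kappa^\sigma\area(\Lambda^\sigma)=1$ and $\vartheta_\Lambda^\sigma=\vartheta_{\Lambda^\sigma}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda^\sigma$ be the lattice with invariants $\sigma g_2(\Lambda)$ and $\sigma g_3(\Lambda)$. Put $V^\sigma:=\Q\Lambda^\sigma$ and $\kappa^\sigma:=1/\area(\Lambda^\sigma)$. The Laurent coefficients of $\wp$ lie in $\Q[g_2,g_3]$. On elliptic functions, $g\mapsto g^\sigma$ is therefore the usual conjugation of rational functions on the Weierstrass models of $\C/N\Lambda$.

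On torsion points, $\sigma$ induces compatible isomorphisms $V/N\Lambda\to V^\sigma/N\Lambda^\sigma$. We let $x\mapsto x^\sigma$ be their inverse limit. The addition law is algebraic, so the conjugate of $g(y-x)$ is $g^\sigma(y-x^\sigma)$ for every elliptic $g$. For $a\in K^\times$ the conjugate of $g(ay)$ is $g^\sigma(ay)$. It follows that $KV^\sigma=V^\sigma$ and $(ax)^\sigma=ax^\sigma$.

Let $Z_\Lambda:=\vartheta_\Lambda'/\vartheta_\Lambda$. Since $Z_\Lambda(y+\lambda)=Z_\Lambda(y)+\pi\kappa\bar\lambda$, the function $Z_\Lambda(\delta y)+\delta Z_\Lambda(y)$ is elliptic. The same holds for $\Lambda^\sigma$. The Weierstrass sigma function has coefficients in $\Q[g_2,g_3]$, so $Z_\Lambda^\sigma=Z_{\Lambda^\sigma}+cy$ for some $c$. Hence $2c\delta y$ is elliptic, which forces $c=0$. This proves (3). Part (1) follows after dividing by $\vartheta$, because conjugation respects divisors.

The elliptic function $U_x\vartheta/\vartheta$ has divisor $(x+\Lambda)-(\Lambda)$. Its conjugate therefore equals $c(x)U_{x^\sigma}\vartheta^\sigma/\vartheta^\sigma$ for some constant $c(x)$. Writing $g\in\mathcal F(V)$ as $\vartheta$ times an elliptic function, we get
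\[
(U_xg)^\sigma=c(x)U_{x^\sigma}g^\sigma.
\]
By \eqref{heis} we have $c(2x)=c(x)^2$ and $c(x)c(-x)=1$. The substitution $y\mapsto-y$ shows that $c(-x)=c(x)$. Thus $c(x)=c(x/2)^2=1$.
\end{proof}

Define a rational quadratic form on $V$ by
\[
Q(x):=\frac{\kappa|x|^2}{4\sqrt D}=\frac{\langle\delta x,x\rangle}{4D}.
\]
Applying $\sigma$ to \eqref{heis} gives $\sigma e(\langle x,x'\rangle)=e(\langle x^\sigma,x'^\sigma\rangle)$. By $K$-linearity it follows that
\begin{equation}\label{Qequiv}
\sigma e(\alpha Q(x))=e(\alpha Q(x^\sigma))\qquad(\alpha\in\Q).
\end{equation}

\section{Periods of CM forms}\label{PeriodSection}

Let $\mathcal S(V)$ be the space of locally constant functions on $V_f$ with compact support. For $\phi\in\mathcal S(V)$ and $k\ge2$, consider Hecke's theta series
\[
\theta^k_\phi(z):=\sum_{x\in V}\phi(x)(\pi\kappa\bar x)^{k-1}e(Q(x)z).
\]
As $(V,\kappa)$ and $\phi$ vary, these series span $S_k$. For $c\in\C^\times$, the \emph{rescaling}
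\begin{equation}\label{rescale}
(V,\kappa,\phi(x))\mapsto\left(cV,|c|^{-2}\kappa,\phi(x/c)\right)
\end{equation}
multiplies $\theta^k_\phi$ by $c^{1-k}$. For $\sigma\in\Aut(\C/K)$, define $\phi^\sigma\in\mathcal S(V^\sigma)$ by $\phi^\sigma(x^\sigma):=\sigma\phi(x)$. The following is an equivariant form of Damerell's theorem.

\begin{prop}\label{Damerell}
The cuspidal periods of $\theta^k_{\phi^\sigma}$ are the images under $\sigma$ of those of $\theta^k_\phi$.
\end{prop}

\begin{proof}
Replacing $z$ by $z+\alpha$ multiplies $\phi$ by $e(\alpha Q)$. By \eqref{Qequiv}, it is therefore enough to treat the periods with $\alpha=0$. For $1\le b\le k-1$ and $a:=k-1-b$, the Mellin transform gives
\[
\int_0^{i\infty}\theta^k_\phi(z)z^{b-1}dz=(b-1)!\,(2\delta)^b\sum_{x\ne0}\phi(x)\frac{(\pi\kappa\bar x)^a}{x^b},
\]
where the sum is defined by analytic continuation. By linearity and homogeneity we may suppose that $\phi$ is the characteristic function of a coset $x_0+\Lambda$. Denote the sum in this case by $e_{a,b}(x_0)$. Kronecker's formula, in the form of \cite[Introduction, Theorem 1]{BK}, states that
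\[
\frac{(U_{-x_0}\vartheta)(y+y')}{(U_{-x_0}\vartheta)(y)\,\vartheta(y')}
=\frac{\phi(0)}y+\frac1{y'}+\sum_{a\ge0,\,b\ge1}(-1)^{a+b-1}\frac{e_{a,b}(x_0)}{a!}\,y^{b-1}y'^a.
\]
By Proposition \ref{Reciprocity}, $\sigma$ carries the left side to the same expression for $x_0^\sigma$ and $\Lambda^\sigma$.
\end{proof}

If $V=K\Omega$ and $\phi$ has algebraic values, then every $\sigma\in\Aut(\C/\Qb)$ fixes the Weierstrass models and their torsion points, so that $\phi^\sigma=\phi$. Using \eqref{rescale}, we conclude that
\begin{equation}\label{algperiods}
\Omega^{1-k}\theta^k_\phi\in S_k(\Qb)\qquad\text{if $V=K$ and $\phi$ has algebraic values.}
\end{equation}

By Eichler--Shimura theory, a cusp form is determined by its cuspidal periods. Proposition \ref{Damerell} thus shows that for each $f\in S_k$ there is a unique $f^{[\sigma]}\in S_k$ whose cuspidal periods are the conjugates of those of $f$. This defines a semilinear action of $\Aut(\C/K)$ on $S_k$. It commutes with the operators
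\[
(f|\gamma)(z):=\det\gamma\,(cz+d)^{-k}f(\gamma z)\qquad(\gamma\in\GL_2^+(\Q)),
\]
since these act on cuspidal periods by rational linear maps. In particular it preserves the finite-dimensional subspace of forms of any given level.

A finite-dimensional space of complex-valued functions that is stable under $\Aut(\C/E)$ has a basis of $E$-valued functions. Indeed, a reduced echelon basis is fixed by $\Aut(\C/E)$. Hence $S_k(K)$ spans $S_k$.

From now on $j$ is fixed. For $f\in S_{j+s+2}$ we write $I(f):=I_{j,s}(f)$. We define the \emph{defect} of $f$ to be the function
\[
\Delta f:\Aut(\C/K)\to\C,\qquad\Delta f(\sigma):=\sigma^{-1}I\big(f^{[\sigma]}\big)-I(f).
\]
It is $\C$-linear in $f$. The next lemma turns relations among defects into relations among periods.

\begin{lemma}\label{Descent}
Suppose that $F_i\in S_{j+s_i+2}(E)$ for $0\le i\le n$, and that $\Delta F_0$ is a $\C$-linear combination of $\Delta F_1,\dots,\Delta F_n$. Then
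\[
I(F_0)\in E+E\,I(F_1)+\dots+E\,I(F_n).
\]
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the space of $(c_i)\in\C^{n+1}$ with $\sum c_i\Delta F_i=0$. This condition means that
\[
\sum_i\sigma(c_i)I\big(F_i^{[\sigma]}\big)=\sigma\Big(\sum_ic_iI(F_i)\Big)\qquad\text{for all }\sigma\in\Aut(\C/K).
\]
Let $\sigma_1\in\Aut(\C/E)$, so that $F_i^{[\sigma_1]}=F_i$. Comparing the equations for $\sigma_1$ and for $\sigma\sigma_1$ shows that $\mathcal R$ is stable under $\sigma_1$. Thus $\mathcal R$ has a basis in $E^{n+1}$, and some vector of this basis has $c_0\ne0$. For this vector, the equation for $\sigma_1$ says that $\sigma_1$ fixes $\sum c_iI(F_i)$. Hence this sum lies in $E$.
\end{proof}

We also need the behavior of the defect under the stabilizer of $\delta$.

\begin{lemma}\label{Torus}
For $f\in S_{j+s+2}$ and $a\in K^\times$, we have $\Delta(f|\iota(a))=\bar a^{-j}a^{-s}\Delta f$.
\end{lemma}

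\begin{proof}
For $\gamma=\iota(a)$ we have
\[
\gamma z-\delta=\frac{\bar a(z-\delta)}{cz+d},\qquad\gamma z+\delta=\frac{a(z+\delta)}{cz+d}.
\]
So $\bar a^ja^sI(f|\gamma)$ is the integral \eqref{Idef} with upper limit $\gamma(i\infty)$. It differs from $I(f)$ by a fixed $K$-linear combination of cuspidal periods of $f$. Such a combination does not contribute to the defect.
\end{proof}

\section{A factorization formula}\label{FactorSection}

For $a\in V_f$ define operators on $\mathcal S(V)$ by
\[
(L_a\phi)(x):=e\left(-\tfrac12\langle a,x\rangle\right)\phi(x-a),\qquad
(L'_a\phi)(x):=e\left(\tfrac12\langle a,x\rangle\right)\phi(x-a).
\]
The $L_a$ make $\mathcal S(V)$ a Heisenberg module. We may therefore write
\[
\mathcal S(V)=\Theta\otimes W,\qquad L_a=U_a\otimes1,
\]
where $W=W(V)$ is the space of Heisenberg maps from $\Theta$ to $\mathcal S(V)$. The $L'_a$ commute with the $L_a$, so they act on $W$. Together the two families generate all translations and all multiplications by characters of $V_f$, up to scalars. As $\mathcal S(V)$ is irreducible under these operators, $W$ is irreducible under the $L'_a$.

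For $n\in\Z$ define the Poincar\'e series
\[
P_n(\phi):=\sum_{x\in V}\phi(x)\,U_x\big((-y)^n\big).
\]
The Gaussian factor makes it converge locally uniformly, apart from poles in $V$ when $n<0$. By \eqref{heis} we have $U_aP_n(\phi)=P_n(L_a\phi)$. So $P_n$ is a Heisenberg map from $\mathcal S(V)$ to $\mathcal F(V)$.

Let $c_s(g)$ denote the coefficient of $y^s$ in the Laurent expansion of $g$ at $0$. If $n\ge0$, then $P_n$ has values in $\Theta$, and therefore
\begin{equation}\label{dn}
P_n(u\otimes w)=d_n(w)\,u
\end{equation}
for a linear form $d_n$ on $W$. When $\phi$ is the characteristic function of $N\Lambda$, the series $P_n(\phi)$ tends to $(-y)^n$ as $N\to\infty$. Hence
\begin{equation}\label{nonzero}
d_n\ne0\quad\text{and}\quad c_n|_\Theta\ne0\qquad\text{for all }n\ge0.
\end{equation}
The series with $n<0$ are generating functions for Abel--Jacobi periods.

\begin{lemma}\label{Generating}
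For $j,s\ge0$ we have $I_{j,s}\big(\theta^{j+s+2}_\phi\big)=c_s\big(P_{-j-1}(\phi)\big)$.
\end{lemma}

\begin{proof}
We compare the coefficients of $\phi(x)$. Both vanish for $x=0$, so let $x\ne0$ and $X:=\pi\kappa|x|^2$. If $z=\delta(1+2t)$, then $e(Q(x)z)=e^{-X/2-Xt}$. The coefficient on the left is thus
\[
(\pi\kappa\bar x)^{j+s+1}e^{-\frac X2}\int_0^\infty e^{-Xt}\frac{t^j(1+t)^s}{j!\,s!}\,dt
=e^{-\frac X2}\sum_{m=0}^s\binom{j+m}m\frac{(\pi\kappa\bar x)^{s-m}}{(s-m)!\,x^{j+m+1}}.
\]
This is the coefficient of $y^s$ in $e^{-X/2}e^{\pi\kappa y\bar x}(x-y)^{-j-1}$.
\end{proof}

We can now prove the main formula.

\begin{theorem}\label{Factorization}
For each polarized line and each $j\ge0$, there is a linear map $H_j$ from $W$ to the functions on $\Aut(\C/K)$ such that
\[
\Delta\theta^{j+s+2}_{u\otimes w}=c_s(u)\,H_j(w)
\]
for all $s\ge0$, $u\in\Theta$, and $w\in W$.
\end{theorem}

\begin{proof}
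Fix $\sigma$, and write $P:=P_{-j-1}$ both for $V$ and for $V^\sigma$. Let $\widetilde P(\phi)$ be the element of $\mathcal F(V)$ with $\widetilde P(\phi)^\sigma=P(\phi^\sigma)$. We have $(L_a\phi)^\sigma=L_{a^\sigma}\phi^\sigma$. By Proposition \ref{Reciprocity}, $\widetilde P$ is thus a $\C$-linear Heisenberg map, and the poles of $\widetilde P(\phi)$ lie in $V$.

Both $P(\phi)$ and $\widetilde P(\phi)$ have principal part $\phi(0)(-y)^{-j-1}$ at $0$. Applying this to $L_{-x}\phi$, we see that $\widetilde P(\phi)-P(\phi)$ is regular at every $x\in V$. Hence $\widetilde P-P$ is a Heisenberg map from $\Theta\otimes W$ to $\Theta$. As $\Theta$ has only scalar endomorphisms, there are numbers $H_j(w)(\sigma)$, linear in $w$, with
\[
\widetilde P(u\otimes w)-P(u\otimes w)=H_j(w)(\sigma)\,u.
\]
Now take the coefficient of $y^s$. By Lemma \ref{Generating} and Proposition \ref{Damerell}, the left side gives the value of $\Delta\theta^{j+s+2}_{u\otimes w}$ at $\sigma$.
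\end{proof}

\section{Proof of Theorem \ref{SpanTheorem}}\label{SpanSection}

\noindent(1)\quad By Theorem \ref{Factorization} and \eqref{nonzero}, we have
\begin{equation}\label{image}
\Delta(S_{j+s+2})=\sum_{(V,\kappa)}H_j(W(V)),
\end{equation}
and the right side does not depend on $s$. Recall that $S_{j+s'+2}(K)$ spans $S_{j+s'+2}$. So the defect of any $f\in S_{j+s+2}(E)$ is a linear combination of defects of forms in $S_{j+s'+2}(E)$. Lemma \ref{Descent} gives $\mathcal A_{j,s}(E)\subset\mathcal A_{j,s'}(E)$ for all $s$ and $s'$.

\medskip
\noindent(2)\quad Given $(V,\kappa)$, let $\Lambda_3\subset V$ be a lattice with $\kappa\area(\Lambda_3)=3$. For $b\in V$ put $\phi_b:=L'_b\epsilon_{\Lambda_3}$, and let $w_0:=(c_0\otimes1)(\phi_0)\in W$. By \eqref{dn} and \eqref{etanorm},
\[
d_0(w_0)=c_0(P_0(\phi_0))=\sum_\lambda\epsilon_{\Lambda_3}(\lambda)e^{-\frac{\pi\kappa|\lambda|^2}2}\ne0.
\]
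Thus $w_0\ne0$, and by irreducibility the vectors $L'_bw_0$ span $W$. Theorem \ref{Factorization} gives $\Delta\theta^{j+2}_{\phi_b}=H_j(L'_bw_0)$. Therefore the defects of the forms $\theta^{j+2}_{\phi_b}$ span the space \eqref{image}.

Every $b\in V$ is a rational multiple of a primitive vector of $\Lambda_3$. After a rescaling we may therefore assume that
\[
V=K,\qquad\Lambda_3=\Z+\Z\tau,\qquad\kappa=3/v,\qquad b=\xi\in\Q.
\]
All $\tau\in K\cap\H$ and $\xi\in\Q$ arise in this way. We then have
\[
\phi_\xi(\xi+m+n\tau)=(-1)^{m+n+mn}e\left(-\frac{3n\xi}2\right),
\]
and Lemma \ref{Generating} and \eqref{lattice} give
\begin{equation}\label{momentperiod}
I_{j,0}\big(\theta^{j+2}_{\phi_\xi}\big)=\sum_{x\ne0}\phi_\xi(x)\frac{e^{-\frac{3\pi|x|^2}{2v}}}{x^{j+1}}=(-1)^j\eta(\tau)\,r_j(\xi;\tau).
\end{equation}
By \eqref{algperiods}, the forms $\Omega^{-j-1}\theta^{j+2}_{\phi_\xi}$ lie in $S_{j+2}(\Qb)$. So the numbers in the theorem belong to $\mathcal A_{j,0}(\Qb)$. Together with $1$ they span it, by Lemma \ref{Descent}. \qed

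\begin{proof}[Proof of \eqref{example}]
Keep the notation above, with $\xi=0$. By Lemma \ref{Generating}, the left side of \eqref{example} is $P_{-2}(\phi_0)$. Under $\Z+\Z\tau$ this function transforms like $\vartheta^3$. The quotient by $\vartheta^3$ is odd, and its only pole modulo the lattice is at $0$, with leading term $y^{-5}$. Hence
\[
P_{-2}(\phi_0)=-\tfrac12\vartheta^3\wp'\cdot(\wp+\beta)
\]
for a constant $\beta$. Let $E_2^*:=E_2-\frac3{\pi v}$, so that $\vartheta(y)=y-\frac{\pi^2}6E_2^*(\tau)y^3+\cdots$. Comparing constant terms and using \eqref{momentperiod}, we find $\beta=\frac{\pi^2}2E_2^*(\tau)-\eta(\tau)r_1(0;\tau)$. Expanding \eqref{Rhat} then gives
\[
\frac\beta{4\pi^2\eta(\tau)}=q^{-\frac1{24}}R_2(q)-\frac1{24\eta(\tau)}+\frac{E_2(\tau)}{8\eta(\tau)}
-\frac1{4\sqrt\pi}\sum_{d\ge1}\leg{12}dd\,\Gamma\left(-\frac12;\frac{\pi d^2v}6\right)q^{-\frac{d^2}{24}}.
\]
This is the Fourier expansion of $\mathcal M(\tau/24)$.
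\end{proof}

\section{Proof of Theorems \ref{LineTheorem} and \ref{TorsionTheorem}}\label{LineSection}

The characters $\mu$ and $\nu$ turn out to act on the two factors of $\Theta\otimes W$ separately. This is the seesaw for $\mathrm U(1)\times\mathrm U(1)\subset\mathrm U(1,1)$ that underlies the formulas for central values in \cite{RZ,Ya}. We apply it here to the defect.

\subsection{Two torus actions}
The Weil representation $\rho$ of $\SL_2(\A_f)$ on $\mathcal S(V)$ extends to the group of pairs $(g,h)\in\GL_2(\A_f)\times K_f^\times$ with $\det g=\Nm h$ (see \cite{HK}). Let $(x,x'):=Q(x+x')-Q(x)-Q(x')$. We have
\begin{align*}
\rho\left(\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right),1\right)\phi(x)&=e(-bQ(x))\phi(x),\\
\rho\left(\left(\begin{smallmatrix}\Nm h&0\\0&1\end{smallmatrix}\right),h\right)\phi(x)&=|\Nm h|_f^{1/2}\phi(\bar hx).
\end{align*}
The matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ acts by a nonzero multiple of the Fourier transform with kernel $e(-(x,x'))$. For $b\in\A_f^\times$, the operator $\rho(b,b)$ is the scalar $\omega_K(b)$. For a rational pair $(\gamma,h)$, the transformation law of theta series reads
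\begin{equation}\label{thetalaw}
\theta^k_{\rho(\gamma,h)\phi}(\gamma z)=(\det\gamma)^{-\frac k2}(cz+d)^k\left(\bar h/|h|\right)^{k-1}\theta^k_\phi(z).
\end{equation}

For $x_1,x_2\in V_f$ put
\[
T[x_1,x_2]\phi(x):=e\left((x_2,x)-\tfrac12(x_2,x_1)\right)\phi(x-x_1).
\]
One checks on the generators above that conjugation by $\rho(g,h)$ replaces the row vector $[x_1,x_2]$ by $h[x_1,x_2]g^{-1}$. We also have
\[
L_x=T[x,\delta x],\qquad L'_x=T[x,-\delta x],
\]
as well as $[1,\delta]\iota(a)=a[1,\delta]$ and $[1,-\delta]\iota(a)=\bar a[1,-\delta]$. For $a,b\in K_f^\times$ define
\[
A(a):=\rho(\iota(a),a),\qquad B(b):=\rho(\iota(b),\bar b).
\]
It follows that $A(a)$ commutes with every $L_x$ and conjugates $L'_x$ to $L'_{ax/\bar a}$, and that $B(b)$ commutes with every $L'_x$. Thus $A$ acts only on the factor $W$ of $\mathcal S(V)$, and $B$ acts only on the factor $\Theta$. We use the same letters for these actions.

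We need the following expression for $c_s$. Let $\widetilde\theta_\phi(z):=\sum_x\phi(x)\,x\,e(Q(x)z)$. This is a cusp form of weight $2$, and it satisfies \eqref{thetalaw} with $h$ in place of $\bar h$. With $X=\pi\kappa|x|^2$, the coefficient of $y^s$ in $U_x((-y)^{s+1})$ is
\[
(-1)^sx\,e^{-\frac X2}\sum_{m=0}^s\binom{s+1}{s-m}\frac{(-X)^m}{m!}.
\]
The sum is the Laguerre polynomial that appears when the $s$th Maass--Shimura derivative $\partial^s$ in weight $2$ is applied to $e(Q(x)z)$ at $z=\delta$. By \eqref{dn}, there is therefore a constant $C_s\ne0$ with
\begin{equation}\label{MaassShimura}
\big(\partial^s\widetilde\theta_{u\otimes w}\big)(\delta)=C_s\,c_s(u)\,d_{s+1}(w).
\end{equation}

\begin{lemma}\label{Rational}
For $a\in K^\times$ and $a_1:=a/|a|$, we have
\[
c_s\circ B(a)=a_1^{2s+1}c_s,\qquad d_{s+1}\circ A(a)=a_1^{2s+3}d_{s+1},\qquad H_j\circ A(a)=a_1^{-2j-1}H_j.
\]
\end{lemma}

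\begin{proof}
Let $t,h\in K^\times$ have equal norms. The automorphy factor of $\iota(t)$ at $\delta$ is $t$. So replacing $\phi$ by $\rho(\iota(t),h)\phi$ multiplies $(\partial^s\widetilde\theta_\phi)(\delta)$ by $(t/|t|)^{2s+2}\,h/|h|$. The first two formulas now follow from \eqref{MaassShimura} and \eqref{nonzero}.

By \eqref{thetalaw} and Lemma \ref{Torus}, the same replacement multiplies $\Delta\theta^{j+s+2}_\phi$ by $(t/|t|)^{s-j}(\bar h/|h|)^{j+s+1}$. Taking $t=h=a$ and using Theorem \ref{Factorization} gives the third formula.
\end{proof}

Let $[K]$ denote the compact group $K^\times\backslash K_f^\times$. If $\mu$ has type $2s+1$ and $\nu$ has type $-(2j+1)$, then Lemma \ref{Rational} allows us to define
\[
c_s^\mu(u):=\int_{[K]}\mu(b)\,c_s(B(b)u)\,db,\qquad H_j^\nu(w):=\int_{[K]}\nu(a)\,H_j(A(a)w)\,da.
\]
The integrands are locally constant, so these integrals are finite sums. The same is true of the global integrals below. Fix one polarized line in each class modulo rescaling.

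\begin{prop}\label{Seesaw}
If $F$ is a Heegner sum for $(\psi,\chi)$, then $\Delta F$ is a finite sum of terms $c_s^\mu(u)H_j^\nu(w)$. In each term $u\in\Theta(V)$ and $w\in W(V)$ for one of the fixed lines.
\end{prop}

\begin{proof}
By \eqref{adelic} and Lemma \ref{Torus}, the function $\chi(t)\Delta f(\cdot,\iota(t))$ is invariant under $K^\times$. So $\Delta F$ is a positive multiple of
\begin{equation}\label{toric}
\int_{[K]}\chi(t)\,\Delta f(\cdot,\iota(t))\,dt.
\end{equation}

Let $K^1$ be the group of elements of norm one. Recall that $\pi(\psi)$ is generated by the theta lifts
\[
f_\phi(z,g):=\int_{K^1\backslash K^1_f}\psi(h_1h)\,\theta^k_{\rho(g,h_1h)\phi}(z)\,dh_1\qquad(\det g=\Nm h),
\]
extended by \eqref{adelic} to a subgroup of index two in $\GL_2(\A_f)$, and by zero outside it \cite{HK}. Consider the restrictions of their right translates to the $g$ whose determinant is a norm. A translate by an element outside the subgroup restricts to zero. A translate by $\left(\begin{smallmatrix}c&0\\0&1\end{smallmatrix}\right)$ with $c\in\Q_{>0}$ is a lift from $(V,\kappa/c)$. A translate by an element whose determinant is a norm only changes $\phi$.

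In \eqref{toric} we may thus replace $f$ by a finite sum of lifts $f_{u\otimes w}$ from the fixed lines. For one such lift, \eqref{toric} is the integral of
\[
\chi(t)\psi(h)\,\Delta\theta^k_{\rho(\iota(t),h)(u\otimes w)}
\]
over the pairs $(t,h)$ of equal norm, modulo rational pairs. By Hilbert's Theorem 90, the homomorphism $(a,b)\mapsto(ab,a\bar b)$ maps $[K]^2$ onto this compact group. By Theorem \ref{Factorization}, the integrand pulls back to
\[
\nu(a)\mu(b)\,\Delta\theta^k_{B(b)u\otimes A(a)w}=\mu(b)c_s(B(b)u)\cdot\nu(a)H_j(A(a)w).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{LineTheorem}}
Let $W_\nu$ be the largest quotient of $W$ on which $A$ acts by $\nu^{-1}$. The next lemma is multiplicity one and dichotomy for the Weil representation of $\mathrm U(1)$ \cite{Ro,HKS}. We include a proof, so that no comparison of splitting conventions is needed.

\begin{lemma}\label{MultOne}
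The sum of the dimensions of $W(V)_\nu$ over the fixed lines is at most one.
\end{lemma}

\begin{proof}
The spaces $\mathcal S(V)$, $\Theta$, and $W$ are restricted tensor products of their local analogs, compatibly with $A$ and $B$. Up to rescaling, a polarized line is determined by the class of the values of $Q$ in $\Q_{>0}/\Nm K^\times$. By the Hasse norm theorem, this class is determined by its local classes. It is therefore enough to prove the local version of the lemma at each prime $p$.

If $p$ splits, then there is only one local class. Realize $W_p$ on the Schwartz space of one of the two eigenlines of $K_p$ in $V_p$. Since $A(a)$ conjugates $L'_x$ to $L'_{ax/\bar a}$, it acts as a scalar times a dilation, and every dilation occurs. The claim follows because the distributions on $\Q_p$ that transform by a given character of $\Q_p^\times$ form a space of dimension one \cite{We}.

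Now let $K_p$ be a field, and let $V^\pm$ be the two local classes. Suppose that $\phi^\pm\in\mathcal S(V^\pm)$ are invariant under $K_p^1$, and that
\begin{equation}\label{vanish}
(A(a)\phi^+)(0)+(A(a)\phi^-)(0)=0\qquad\text{for all }a\in K_p^\times.
\end{equation}
We claim that $\phi^+=0$ and $\phi^-=0$. Any $g\in\SL_2(\Q_p)$ has the same bottom row as some $\iota(a)$, and then
\[
(\rho(g,1)\phi^\pm)(0)=|\Nm a|_p^{-1/2}(A(a)\phi^\pm)(0).
\]
Taking $g=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, we find nonzero constants $\gamma^\pm$ with
\[
\sum_\pm\gamma^\pm\int_{V^\pm}\phi^\pm(x)e(-bQ(x))\,dx=0\qquad\text{for all }b\in\Q_p.
\]
The nonzero values of $Q$ on $V^+$ and $V^-$ are disjoint, and $\phi^\pm$ is a function of $Q$. The claim thus follows from the injectivity of the Fourier transform.

Next consider the pairing $\{u,w\}:=(u\otimes w)(0)$ on $\Theta_p^\pm\times W_p^\pm$. We have $\{U_xu,w\}=\{u,L'_xw\}$, so the pairing is non-degenerate by irreducibility. The operator $A(a)B(a)^{-1}=\rho(1,a/\bar a)$ preserves the value at $0$. Hence $\{B(a)u,w\}=\{u,A(a)w\}$.

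The group $K_p^\times$ is compact modulo $\Q_p^\times$, which acts by scalars. So $\Theta_p^\pm$ and $W_p^\pm$ are direct sums of eigenspaces, and their $\nu_p^{-1}$-eigenspaces $X^\pm$ and $Y^\pm$ pair non-degenerately. The elements of $X^\pm\otimes Y^\pm$ are invariant under $K_p^1$, and $A$ acts on them by $\nu_p^{-1}$. By the claim, the linear form $\phi^+(0)+\phi^-(0)$ is injective on $(X^+\otimes Y^+)\oplus(X^-\otimes Y^-)$. Therefore $\dim Y^++\dim Y^-\le1$.
\end{proof}

The map $H_j^\nu$ factors through $W_\nu$. By Lemma \ref{MultOne}, the space $\sum_VH_j^\nu(W(V))$ has dimension at most one, and it depends only on $\nu$. By Proposition \ref{Seesaw} it contains both $\Delta F_1$ and $\Delta F_2$. So one of these defects is a multiple of the other, and Lemma \ref{Descent} finishes the proof. \qed

\subsection{Proof of Theorem \ref{TorsionTheorem}}
We use two standard results on toric periods (see \cite{Wa} and \cite[Theorems 1.3 and 1.4]{YZZ}). Let $\pi$ be a unitary cuspidal representation of $\GL_2(\A_\Q)$ whose central character is the inverse of $\chi|_{\A_\Q^\times}$.
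\begin{itemize}
\item[(W)] (Waldspurger) If some vector of $\pi$ has a nonzero period against $\chi$ over $\iota(\A_K^\times)$, then $L(\pi\times\chi,\frac12)\ne0$.
\item[(TS)] (Tunnell, Saito) The root number of $\pi\times\chi$ is $(-1)^n$, where $n$ is the number of places at which $\pi\otimes\chi$ has no nonzero linear form invariant under the local torus.
\end{itemize}
Suppose that $\Delta F\ne0$. By Lemma \ref{Descent}, it is enough to show that $L(\mu,\frac12)\ne0$ and that $\nu$ has root number $-1$.

By Proposition \ref{Seesaw}, there are a polarized line and some $u\in\Theta$ with $c_s^\mu(u)\ne0$. Choose $w\in W$ with $d_{s+1}(w)\ne0$. By Lemma \ref{Rational} and Fourier analysis on $[K]$, there is a Hecke character $\nu'$ of type $2s+3$ such that
\[
d^{\nu'}(w):=\int_{[K]}\nu'(a)\,d_{s+1}(A(a)w)\,da\ne0.
\]
This character is self-dual, since $A(b)=\omega_K(b)$ for $b\in\A_f^\times$.

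The character $\nu'/\mu$ has type $2$ and is trivial on $\A_\Q^\times$. By Hilbert's Theorem 90, it equals $\psi'/\psi'^c$ for some Hecke character $\psi'$ of type $1$. Put $\chi':=\nu'/\psi'$, so that $\chi'\psi'=\nu'$ and $\chi'\psi'^c=\mu$.

Let $f'$ be the lift of $\psi'$ formed with $\widetilde\theta_{u\otimes w}$. It is a weight $2$ vector in the cuspidal representation $\pi(\psi')$. We make the same change of variables as in the proof of Proposition \ref{Seesaw}, with \eqref{MaassShimura} in place of Theorem \ref{Factorization}. With all measures of total mass one, this gives
\[
\int_{[K]}\chi'(t)\,(\partial^sf')(\delta,\iota(t))\,dt=C_s\,c_s^\mu(u)\,d^{\nu'}(w)\ne0.
\]
The left side is a toric period of a vector in $\pi(\psi')$. By (W) we have $L(\nu',\frac12)L(\mu,\frac12)\ne0$. In particular $L(\mu,\frac12)\ne0$, so $\mu$ has root number $+1$.

Finally, evaluate \eqref{toric} at some $\sigma$ with $\Delta F(\sigma)\ne0$. This gives a nonzero $K_f^\times$-invariant linear form on the finite part of $\pi(\psi)\otimes\chi$. At the infinite place there is no such form, because all weights of the discrete series have absolute value at least $j+s+2>|s-j|$. By (TS), the product of the root numbers of $\nu$ and $\mu$ is $-1$. Hence $\nu$ has root number $-1$. \qed

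\end{document}
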